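\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\acts}{\curvearrowright}
\newcommand{\qand}{\quad\textrm{and}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Maharam extensions and Bessel's inequality]{Weak mixing for Maharam extensions of Bernoulli actions via Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the criterion of Bj\"orklund and Kosloff for a conservative Bernoulli action of an amenable group to have a weakly mixing Maharam extension. One average over a F{\o}lner set shows that invariant functions are also invariant under coordinate flips, and Bessel's inequality then shows that they are constant. No ergodic theorem, central limit theorem or theory of essential values is needed.
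\end{abstract}

\maketitle

\section{Introduction and the statement of the main result}

\subsection{The Maharam extension}

Consider a non-singular action of a countable group $G$ on a standard probability space $(X,\mu)$, and put
\[
r(g,x)=-\log\frac{dg^{-1}\mu}{d\mu}(x).
\]
After discarding an invariant null set, we have $r(kg,x)=r(k,gx)+r(g,x)$ for all $k,g$ and $x$. The formula $g(x,t)=(gx,t+r(g,x))$ then defines an action on $X\times\bR$ which preserves $\mu\otimes e^t\,dt$, called the \emph{Maharam extension}. It is \emph{weakly mixing} if its product with every ergodic probability-preserving $G$-space $(Y,\nu)$ is ergodic. One then also says that $G\acts(X,\mu)$ has \emph{stable type $III_1$}.

The action on $X$ is \emph{conservative} if every Borel set $W$ whose translates $gW$, $g\in G$, are pairwise disjoint is null.

\subsection{Non-singular Bernoulli actions}

From now on $X=\{0,1\}^G$, the action is the shift $(gx)_h=x_{g^{-1}h}$, and $\mu=\prod_{h\in G}\mu_h$ is a product measure whose class the shift preserves.

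For $G=\bZ$, Hamachi \cite{H} found such actions of type $III$, and Kosloff \cite{Ko1} found some of type $III_1$. Kosloff \cite{Ko2} and Danilenko and Lema\'nczyk \cite{DL} determined the type of the conservative shifts whose marginals are constant on a half-line. Vaes and Wahl \cite{VW} constructed examples of stable type $III_1$ for large classes of groups, and asked whether every infinite amenable group has one with base $\{0,1\}$. Bj\"orklund and Kosloff \cite{BK} answered this by applying the theorem below to marginals constructed in \cite{VW}. Much more general results on ergodicity and type were later obtained in \cite{BKV} and \cite{BV}.

\subsection{Main result}

Our purpose is to give an elementary proof of the main theorem of \cite{BK}.

\begin{theorem}[Bj\"orklund--Kosloff]
\label{main}
Let $G\acts(\{0,1\}^G,\mu)$ be a conservative non-singular Bernoulli action of a countable amenable group. Assume that $\mu_h(0)\in[\delta,1-\delta]$ for some $\delta>0$ and all $h\in G$, and that some probability measure $\lambda$ on $\{0,1\}$ satisfies
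\[
\lim_{h\to\infty}\mu_h(0)=\lambda(0)
\qand
\sum_{h\in G}\big(\mu_h(0)-\lambda(0)\big)^2=\infty .
\]
Then the action has a weakly mixing Maharam extension.
\end{theorem}

\subsection{The two steps in the proof of Theorem \ref{main}}

Fix an ergodic probability-preserving $G$-space $(Y,\nu)$. We must prove that the action
\[
g(x,y,t)=(gx,gy,t+r(g,x))
\]
on $Z=X\times Y\times\bR$, which preserves $m=\mu\otimes\nu\otimes e^t\,dt$, is ergodic. Identities and inequalities between functions are understood to hold almost everywhere.

The hypotheses force $G$ to be infinite and $\lambda(0)$ to lie in $[\delta,1-\delta]$. On this interval $p\mapsto\log\frac{p}{1-p}$ is bi-Lipschitz, so the numbers
\[
a_h=\log\frac{\mu_h(0)}{\mu_h(1)}-\log\frac{\lambda(0)}{\lambda(1)}
\]
satisfy
\begin{equation}
\label{a}
\lim_{h\to\infty}a_h=0\qand\sum_{h\in G}a_h^2=\infty .
\end{equation}
Let $\sigma_h:X\to X$ change the $h$-th coordinate and no other. We lift it to a non-singular involution of $Z$, which we call a \emph{flip}:
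\[
\tau_h(x,y,t)=\big(\sigma_hx,\;y,\;t+(-1)^{x_h}a_h\big).
\]
Call a Borel function $F:Z\to[0,1]$ \emph{regular} if it is $C^2$ in $t$, with $|\partial_tF|\leq1$ and $|\partial_t^2F|\leq1$ everywhere.

\begin{proposition}
\label{hopf}
A regular $G$-invariant function is invariant under every flip.
\end{proposition}

\begin{proposition}
\label{bessel}
A regular function which is invariant under every flip agrees almost everywhere with a function of $y$ alone.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} assuming Propositions \ref{hopf} and \ref{bessel}]
Let $U\subset Z$ be an invariant Borel set, let $\psi$ be a smooth, compactly supported probability density on $\bR$, and set
\[
F_n(x,y,t)=\int_\bR 1_U(x,y,t-s/n)\,\psi(s)\,ds .
\]
Since $G$ commutes with translations in $t$, each $F_n$ is $G$-invariant, and it becomes regular when divided by a large constant. By the two propositions, $F_n$ is an invariant function of $y$, and hence constant. By Lebesgue's differentiation theorem $F_n\to1_U$ almost everywhere, so $U$ is null or conull.
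\end{proof}

\subsection{Relation to earlier proofs}

The proof in \cite{BK} goes through essential values. It uses Danilenko's weak mixing theorem \cite{D}, a change of the measure, the central limit theorem, a stopping time and an exhaustion argument.

The closest argument to ours is that of Bj\"orklund, Kosloff and Vaes \cite{BKV}. The division into two steps is taken from there, and goes back to the use of Hopf's argument in \cite{Ko3,D}; see also \cite{AR}. In \cite{BKV}, invariant functions are first shown to be invariant under finite permutations of the coordinates, by means of either a ratio ergodic theorem or the notion of strong conservativeness. Invariance under flips is deduced from this. Our proof of Proposition \ref{hopf} is a stripped-down version which treats a flip directly. We borrow from \cite{BKV} the passage to an equivalent probability measure on $Z$, and the idea that averaging can replace a pointwise ergodic theorem.

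The main simplification is in Proposition \ref{bessel}. Its statement is essentially \cite[Proposition 1.5]{DL}, which is quoted in \cite{BKV}. The proof in \cite{DL} adapts an argument of Araki and Woods and relies on the central limit theorem, a stopping time and essential values. Berendschot and Vaes \cite{BV} obtain results of this kind from Orey's theorems \cite{O} on tail events of random walks. We use instead a simple observation, which we have not seen in the literature: the Fourier coefficient of a flip-invariant function $F$ at the coordinate $h$ is, to first order, $a_h$ times the mean of $\partial_tF$. Fourier coefficients are square summable and $(a_h)$ is not, so this mean vanishes.

None of the results just mentioned is used below.

\section{Proof of Proposition \ref{hopf}}

\subsection{Notation}

Put $\rho(x,y,t)=(1+e^t)^{-2}$, so that $dP=\rho\,dm$ is a product probability measure on $Z$. The functions $\log\rho$ and $\log(e^t\rho)$ are $2$-Lipschitz in $t$, and $\sigma_h$ distorts $\mu$ by a factor of at most $1/\delta$. Hence, with $M=\delta^{-1}\exp(2\sup_h|a_h|)$,
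\begin{equation}
\label{M}
M^{-1}\rho\leq\rho\circ\tau_h\leq M\rho
\qand
\int f\circ\tau_h\,dP\leq M\int f\,dP
\end{equation}
for all $h\in G$ and all measurable $f\geq0$. For a finite non-empty set $\Phi\subset G$, write
\[
S_\Phi f(z)=\sum_{g\in\Phi}f(gz)
\qand
A_\Phi f=\frac{S_\Phi(\rho f)}{S_\Phi\rho}.
\]

\subsection{Three lemmas}

The following lemmas are proved in Section \ref{lemmas}. The first is a computation, which shows that $G$ permutes the flips.

\begin{lemma}
\label{commute}
For every $g\in G$ we have $g\circ\tau_e=\tau_g\circ g$.
\end{lemma}

The second is a form of Maharam's recurrence theorem \cite{M}. It is our only use of conservativity.

\begin{lemma}
\label{recur}
For almost every $z\in Z$ we have $\sum_{g\in G}\rho(gz)=\infty$.
\end{lemma}

The third takes the place of an ergodic theorem. It is our only use of amenability.

\begin{lemma}
\label{average}
For every measurable $f:Z\to[0,1]$ and every finite set $E\subset G$ containing $e$, there is a finite set $\Phi\supset E$ such that $\int A_\Phi f\,dP\leq2\int f\,dP$.
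\end{lemma}

\subsection{Proof of Proposition \ref{hopf} assuming Lemmas \ref{commute}, \ref{recur} and \ref{average}}

Let $F$ be regular and $G$-invariant, and write $\tau=\tau_e$. Since $\tau_g=g\tau g^{-1}$, it is enough to show that $D=|F-F\circ\tau|$ vanishes.

Let $\eps>0$. For a finite set $K\subset G$, let $F_K$ be obtained from $F$ by integrating out the coordinates $x_h$ with $h\notin K$. Then $F_K\to F$ in $L^1(P)$ as $K$ increases to $G$. We can therefore fix $K\ni e$ so large that $f=|F-F_K|$ satisfies $\int f\,dP<\eps$, and that $|a_g|<\eps$ for all $g\notin K$.

If $g\notin K$, then $F_K$ does not depend on $x_g$, and it is $1$-Lipschitz in $t$, so $|F_K-F_K\circ\tau_g|\leq\eps$. As $F$ is invariant and $g\tau z=\tau_g(gz)$, we get
\begin{equation}
\label{pointwise}
D(z)=|F(gz)-F(g\tau z)|\leq f(gz)+f(g\tau z)+\eps,\qquad g\notin K .
\end{equation}

We now average this inequality over $g$. By Lemma \ref{recur} and dominated convergence, there is a finite set $E\supset K$ with $\int S_K\rho/S_E\rho\;dP<\eps$. Choose $\Phi\supset E$ for the function $f$ as in Lemma \ref{average}, and give $g\in\Phi$ the weight
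\[
w_g(z)=\frac{\rho(gz)}{S_\Phi\rho(z)} .
\]
These weights add up to $1$. Since $\rho(g\tau z)=\rho(\tau_g(gz))$, the first part of \eqref{M} gives $w_g(z)\leq M^2w_g(\tau z)$. Using \eqref{pointwise} for $g\in\Phi\setminus K$, and the bound $D\leq1$ for $g\in K$, we obtain
\[
D\leq A_\Phi f+M^2\,(A_\Phi f)\circ\tau+\eps+\frac{S_K\rho}{S_E\rho}.
\]
Integrating, and using the second part of \eqref{M}, we find $\int D\,dP\leq(4+2M^3)\,\eps$. Since $\eps$ was arbitrary, $D=0$. \qed

\section{Proofs of Lemmas \ref{commute}, \ref{recur} and \ref{average}}
\label{lemmas}

\subsection{Proof of Lemma \ref{commute}}

We have $g^{-1}\mu=\prod_h\mu_{gh}$. Splitting off the coordinate $e$ in both product measures shows that $r(g,x)$ is the sum of $\log\mu_e(x_e)-\log\mu_g(x_e)$ and a function of the other coordinates. Consequently
\[
r(g,\sigma_ex)=r(g,x)+(-1)^{x_e}(a_g-a_e).
\]
Since $g\sigma_ex=\sigma_ggx$ and $(gx)_g=x_e$, both $g\circ\tau_e$ and $\tau_g\circ g$ send $(x,y,t)$ to
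\[
\big(\sigma_ggx,\;gy,\;t+r(g,x)+(-1)^{x_e}a_g\big).
\]
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{recur}}

We may discard the points of $X$ with a non-trivial stabilizer. Indeed, if $g\neq e$, there are infinitely many disjoint pairs $\{h,gh\}$, and the corresponding events $x_h=x_{gh}$ are independent, each of probability at most $1-\delta$.

If the series converges at $z=(x,y,t)$, then $x$ belongs to the invariant set
\[
X_0=\{x\,:\,r(g,x)\to+\infty\textrm{ as }g\to\infty\}.
\]
For $x\in X_0$, the points $gx$ for which $r(g,x)$ is minimal form a finite non-empty set. By the cocycle identity, this set depends only on the orbit of $x$. Selecting its lexicographically first point gives a Borel set $W\subset X_0$ which meets each orbit in $X_0$ exactly once. The translates of $W$ are disjoint, so $W$ is null by conservativity, and so is $X_0=GW$. \qed

\subsection{Proof of Lemma \ref{average}}

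By F{\o}lner's criterion, there is a finite non-empty set $Q\subset G$ such that $\Psi=EQ$ satisfies $|\Psi|\leq2|Q|$. For $k\in Q$, the set $\Psi k^{-1}$ contains $E$, and $(A_{\Psi k^{-1}}f)\circ k=A_\Psi f$. Since $m$ is invariant and $Q\subset\Psi$,
\begin{align*}
\sum_{k\in Q}\int A_{\Psi k^{-1}}f\,dP
&=\int A_\Psi f\cdot S_Q\rho\;dm
\leq\int S_\Psi(\rho f)\,dm\\
&=|\Psi|\int f\,dP\leq 2|Q|\int f\,dP .
\end{align*}
So $\Phi=\Psi k^{-1}$ has the required property for at least one $k\in Q$. \qed

\section{Proof of Proposition \ref{bessel}}

Let $F$ be regular and invariant under all flips. By Fubini's theorem, almost every $(y,t)$ has the property that
\[
F(\sigma_hx,y,t)=F\big(x,y,t-(-1)^{x_h}a_h\big)
\quad\textrm{for all $h$ and almost all $x$.}
\]
Fix such a pair, and put $u(x)=F(x,y,t)$ and $v(x)=\partial_tF(x,y,t)$. Taylor's formula gives
\begin{equation}
\label{taylor}
\big|(-1)^{x_h}\big(u(x)-u(\sigma_hx)\big)-a_hv(x)\big|\leq a_h^2 .
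\end{equation}

The functions $\xi_h(x)=(-1)^{x_h}/\mu_h(x_h)$ are independent and have mean zero. They are therefore orthogonal in $L^2(\mu)$, and $\|\xi_h\|_2^2\leq2/\delta$. Let $C\subset X$ be a cylinder set, and put $c_h=\int_Cu\,\xi_h\,d\mu$. By Bessel's inequality,
\[
\sum_{h\in G}c_h^2<\infty .
\]
If $h$ is not one of the finitely many coordinates which define $C$, then integrating first over $x_h$ and applying \eqref{taylor} yields
\[
c_h=\int_C(-1)^{x_h}\big(u(x)-u(\sigma_hx)\big)\,d\mu(x)
=a_h\Big(\int_Cv\,d\mu+O(|a_h|)\Big).
\]
Since $a_h\to0$ and $\sum_ha_h^2=\infty$ by \eqref{a}, the last two displays force $\int_Cv\,d\mu=0$. This holds for every cylinder set, so $v=0$ almost everywhere.

Thus $\partial_tF=0$ almost everywhere on $Z$, and $F$ agrees almost everywhere with a function of $(x,y)$. This function is invariant under every $\sigma_h$, so by Kolmogorov's zero--one law it depends only on $y$. This proves Proposition \ref{bessel}, and with it Theorem \ref{main}. \qed

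\begin{thebibliography}{99}

\bibitem{AR}
N.~Avraham-Re'em, \emph{On absolutely continuous invariant measures and Krieger-type of Markov subshifts}, arXiv:2004.05781.

\bibitem{BV}
T.~Berendschot and S.~Vaes, \emph{Nonsingular Bernoulli actions of arbitrary Krieger type}, Anal. PDE \textbf{15} (2022); arXiv:2005.06309.

\bibitem{BK}
M.~Bj\"orklund and Z.~Kosloff, \emph{Bernoulli actions of amenable groups with weakly mixing Maharam extensions}, arXiv:1808.05991.

\bibitem{BKV}
M.~Bj\"orklund, Z.~Kosloff and S.~Vaes, \emph{Ergodicity and type of nonsingular Bernoulli actions}, Invent. Math. \textbf{224} (2021), 573--625.

\bibitem{D}
A.~I.~Danilenko, \emph{Weak mixing for nonsingular Bernoulli actions of countable amenable groups}, arXiv:1807.05905.

\bibitem{DL}
A.~I.~Danilenko and M.~Lema\'nczyk, \emph{K-property for Maharam extensions of nonsingular Bernoulli and Markov shifts}, arXiv:1611.05173.

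\bibitem{H}
T.~Hamachi, \emph{On a Bernoulli shift with non-identical factor measures}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 273--283.

\bibitem{Ko1}
Z.~Kosloff, \emph{On a type $III_1$ Bernoulli shift}, arXiv:0912.1094.

\bibitem{Ko2}
Z.~Kosloff, \emph{On the K property for Maharam extensions of Bernoulli shifts and a question of Krengel}, Israel J. Math. \textbf{199} (2014), 485--506.

\bibitem{Ko3}
Z.~Kosloff, \emph{Proving ergodicity via divergence of ergodic sums}, arXiv:1802.07780.

\bibitem{M}
D.~Maharam, \emph{Incompressible transformations}, Fund. Math. \textbf{56} (1964), 35--50.

\bibitem{O}
S.~Orey, \emph{Tail events for sums of independent random variables}, J. Math. Mech. \textbf{15} (1966), 937--951.

\bibitem{VW}
S.~Vaes and J.~Wahl, \emph{Bernoulli actions of type $III_1$ and $L^2$-cohomology}, Geom. Funct. Anal. \textbf{28} (2018), 518--562.

\end{thebibliography}

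\end{document}
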